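\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Near}{\mathsf{Near}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Oracle Complexity of Clustering\\ and Max-Distance Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set family $\cD$, such as the solution space of a combinatorial problem, that can be accessed only through oracles. Kumabe (ESA 2025) proved that diversification and clustering on $\cD$ under the Hamming distance are fixed-parameter tractable in the number $k$ of selected sets plus the distance threshold $d$. That algorithm is randomized, needs an exact extension oracle in addition to a $(-1,1)$-optimization oracle, and has a triply exponential bound on the number of calls.

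We determine the oracle complexity of both clustering problems in that theorem. It is $(k+d)^{\Theta(d\min(k,d))}$ for $k$-center and $(k+d)^{\Theta(d)}$ for $k$-sum-of-radii, for every $k$ and every $d$ above an absolute constant. Our algorithms use the $(-1,1)$-optimization oracle alone, and they have deterministic FPT versions. Our lower bounds are unconditional and allow randomization, arbitrary weights, and unrestricted use of the extension oracle.

The algorithms rest on a new construction of $d$-limited $k$-max-distance sparsifiers with $2^{O(d)}k^{d+O(1)}$ calls, which is optimal up to a factor $2^{O(d)}k^{O(1)}$. We also show that the worst-case size of a smallest such sparsifier lies between $(k/2\mathrm{e})^{d-1}$ and $(\mathrm{e}(k+1))^d$. The previous upper bound was doubly exponential in $k$.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A combinatorial problem may have exponentially many solutions, of which a user can inspect only a few. One way to choose these is \emph{diversification}~\cite{baste}, which asks for solutions far from each other. Another is \emph{clustering}, which asks that every solution be close to a chosen one.

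Fix a set $U$ of size $n$, a nonempty \emph{domain} $\cD\subseteq 2^U$, and integers $k,d\ge 1$. We write $\cB(Z,r):=\{X\subseteq U\colon |X\sd Z|\le r\}$ for a Hamming ball, and $[t]:=\{1,\dots,t\}$. We study the following problems.

\begin{quote}
\textbf{$k$-Center Clustering Problem on $\cD$:}
Decide whether $\cD$ can be covered by at most $k$ balls of radius $d$ whose centers belong to $\cD$.
\end{quote}
\begin{quote}
\textbf{$k$-Sum-of-Radii Clustering Problem on $\cD$:}
Decide whether $\cD$ can be covered by at most $k$ balls whose centers belong to $\cD$ and whose nonnegative integer radii sum to at most $d$.
\end{quote}

An algorithm receives $U$, $k$ and $d$, and learns about $\cD$ only from oracles. Kumabe~\cite{kumabe} introduced the following two.

\begin{quote}
\textbf{$(-1,1)$-Optimization Oracle on $\cD$:}
Given $w\in\{-1,1\}^U$, output a member $D$ of $\cD$ of largest weight $w(D):=\sum_{e\in D}w_e$.
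\end{quote}
\begin{quote}
\textbf{Exact Extension Oracle on $\cD$:}
Given $C\in\cD$, an integer $r$, and $X,Y\subseteq U$, output some $D\in\cD$ with $|D\sd C|=r$ and $X\subseteq D\subseteq U\setminus Y$, or $\bot$ if there is none.
\end{quote}
When several answers are valid, an oracle chooses one by an arbitrary fixed rule.

The main result of~\cite{kumabe} for the parameter $k+d$ (Theorem~1.2 of the arXiv version) is a randomized FPT algorithm that uses both oracles. It solves the two problems above, as well as max-min and max-sum diversification, which ask for $k$ members of $\cD$ whose minimum or total pairwise distance is at least $d$. It goes through the following object.

\begin{definition}[\cite{kumabe}]
A \emph{$(k,d)$-test} consists of sets $F_1,\dots,F_k\subseteq U$ and integers $z_1,\dots,z_k\in\{0,\dots,d\}$. A set $D$ \emph{passes} the test if $|D\sd F_j|\ge z_j$ for every $j$. A family $\cK\subseteq\cD$ is a \emph{$d$-limited $k$-max-distance sparsifier of $\cD$ with respect to $2^U$}, or a \emph{$(k,d)$-sparsifier} for short, if every $(k,d)$-test passed by a member of $\cD$ is passed by a member of $\cK$.
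\end{definition}

The construction in~\cite{kumabe} gives a sparsifier of size $2^{2^{O(k+\log d)}}$ using $2^{2^{2^{O(k+\log d)}}}$ calls. Moreover, the exact extension oracle has to be designed separately for each domain; for matchings, it is obtained from the exact matching problem. It is therefore natural to ask whether this oracle is needed, and how many calls the problems really require.

\subsection{Our Results}

We answer both questions for clustering and for sparsification; see Table~\ref{tab}. Randomized algorithms may err with probability at most $1/3$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
Task & Calls, upper bound & Calls, lower bound & Time\\ \hline\hline
$k$-center & $(k+d)^{O(d\min(k,d))}$ & $(k+d)^{\Omega(d\min(k,d))}$ & $(k+d)^{O(kd)}$\\ \hline
$k$-sum-of-radii & $(k+d)^{O(d)}$ & $(k+d)^{\Omega(d)}$ & $(k+d)^{O(d)}$\\ \hline
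$(k,d)$-sparsifier & $2^{O(d)}k^{d+O(1)}$ & $\frac13(k/2\mathrm e)^{d-1}$ & $2^{O(d)}k^{d+O(1)}$\\ \hline
\end{tabular}
\caption{Our bounds for randomized algorithms. The last column omits a factor $\poly(n)$. The first two lower bounds assume that $d$ exceeds an absolute constant.}
\label{tab}
\end{table}

\subsubsection{Clustering}

Our main result consists of the following two theorems.

\begin{theorem}\label{thm:upper}
There are randomized algorithms that use only the $(-1,1)$-optimization oracle and solve
\begin{itemize}
\item $k$-center clustering on $\cD$ with $(k+d)^{O(d\min(k,d))}$ calls in time $(k+d)^{O(kd)}\poly(n)$, and
\item $k$-sum-of-radii clustering on $\cD$ with $(k+d)^{O(d)}$ calls in time $(k+d)^{O(d)}\poly(n)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $d_0$ such that, for all $k\ge1$ and $d\ge d_0$, every randomized algorithm needs $(k+d)^{\Omega(d\min(k,d))}$ calls for $k$-center clustering and $(k+d)^{\Omega(d)}$ calls for $k$-sum-of-radii clustering in the worst case. This holds even if the algorithm may optimize arbitrary real weights over $\cD$ and may call the exact extension oracle with arbitrary arguments.
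\end{theorem}

Thus the extension oracle can affect at most the constant in the exponent. The running times in Theorem~\ref{thm:upper} are optimal in the same sense for sum-of-radii, and for $k$-center when $k=O(d)$. All sets in our hard instances have at most $d$ elements, so the lower bounds also apply when the solution size is the parameter.

\subsubsection{Sparsification}

Theorem~\ref{thm:upper} relies on the following construction.

\begin{theorem}\label{thm:sparsify}
A randomized algorithm computes a $(k,d)$-sparsifier of $\cD$ of size $2^{O(d)}k^{d+O(1)}$ with $2^{O(d)}k^{d+O(1)}$ calls of the $(-1,1)$-optimization oracle, in time $2^{O(d)}k^{d+O(1)}\poly(n)$.
\end{theorem}

The factor $k^d$ cannot be avoided.

\begin{theorem}\label{thm:size}
Every inclusion-wise minimal $(k,d)$-sparsifier has at most $\binom{(k+1)d}{d}\le(\mathrm e(k+1))^d$ members. Conversely, let $M:=\max\{(k/2\mathrm e)^{d-1},\binom{k+d}{d}\}$. Some domain has no $(k,d)$-sparsifier with fewer than $M$ members, and computing a $(k,d)$-sparsifier takes at least $M/3$ calls in the model of Theorem~\ref{thm:lower}.
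\end{theorem}

In particular, the optimal size is $\Theta(k^d)$ for every fixed $d$. For $k\ge d$, sparsification takes $k^{\Theta(d)}$ calls while $k$-center takes $k^{\Theta(d^2)}$. The expensive part of $k$-center is therefore finding the centers in $\cD$. Finally, randomness is not needed.

\begin{theorem}\label{thm:det}
The algorithms of Theorems~\ref{thm:upper} and~\ref{thm:sparsify} have deterministic versions that use only the $(-1,1)$-optimization oracle and run in FPT time parameterized by $k+d$. The stated bounds on the number of calls are multiplied by $\poly(n)$.
\end{theorem}

Exhaustive search over a sparsifier also solves both diversification problems~\cite[Lemma~2.1]{kumabe}, so these theorems imply the whole of~\cite[Theorem~1.2]{kumabe}. We do not determine the constants in the exponents, and our deterministic algorithms have a much worse running time in $k+d$ than the randomized ones.

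\subsection{Framework Overview}

If $w$ is $1$ on $Z$ and $-1$ elsewhere, then $w(D)=|Z|-|D\sd Z|$. The $(-1,1)$-optimization oracle thus returns a member of $\cD$ nearest to $Z$, which we denote by $\Near(Z)$.

\subsubsection{The Algorithms}

To sparsify, we first cover $\cD$ by few balls, and then query random perturbations of their centers. Balls of radius $R$ lead to about $k^R$ queries. A greedy cover has radius at least $2d$ in general. We reduce it to nearly $d$ by allowing centers that lie between two known solutions.

To cluster, we grow balls around the members of the sparsifier without consulting the oracle. The centers of these balls need not lie in $\cD$. Once the balls cover the sparsifier, a single call moves each center into $\cD$.

\subsubsection{The Lower Bounds}

We hide one good center among many slightly worse ones, so that each call can examine only a few candidates. For $k$-center, the other $k-1$ balls necessarily leave one set uncovered in each of $\Theta(d)$ gadgets, and the hidden center must meet all these sets. Each gadget is out of reach of at most one of the $k-1$ balls, and its uncovered set records the center of that ball. The hidden center then encodes $\Theta(\min(k,d))$ centers at once, which explains the exponent $d\min(k,d)$.

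\subsection{Further Related Work}

Ashok et al.~\cite{ashok} improved Kumabe's framework for diversification with solutions of size at most $\ell$ to $2^{O(k\ell\log(k\ell))}$ calls of an extension oracle. Baste, Robin and Voge~\cite{brv} gave another framework for that parameterization. Hamming clustering of explicitly listed points is studied in~\cite{amir,eiben}. We know of no earlier improvement to the clustering bounds of~\cite{kumabe}, or to its sparsifier bounds for general $k$. For $k=1$, the optimal sparsifier size $2^d$ follows from the Helly theorem for Hamming balls of Alon, Jin and Sudakov~\cite{ajs}. Nearest-neighbor queries in the hypercube have also been used to reconstruct an entire hidden set~\cite{pw,quasi}.

Several of our tools are borrowed. Passing through a sparsifier, and using random weights to find either scattered solutions or a cover by balls, are ideas of~\cite{kumabe}. Randomized searches for far solutions also appear in~\cite{austrin}. Our sampling step is a form of random separation~\cite{ccc}, and our branching adapts the closest string algorithm of Gramm, Niedermeier and Rossmanith~\cite{gnr}.

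\subsection{Organization}

Section~\ref{sec:cluster} derives Theorem~\ref{thm:upper} from Theorem~\ref{thm:sparsify}, which is proved in Section~\ref{sec:sparsify}. Sections~\ref{sec:size}, \ref{sec:lower} and~\ref{sec:det} prove Theorems~\ref{thm:size}, \ref{thm:lower} and~\ref{thm:det}, respectively. Section~\ref{sec:app} treats specific domains.

We write $\dist(Z,\cC):=\min_{C\in\cC}|Z\sd C|$. To \emph{translate $O$ to $\emptyset$} is to apply the isometry $X\mapsto X\sd O$ to all sets. A \emph{random set of rate $p$} contains each element independently with probability $p$.

\section{From Sparsifier to Clustering}\label{sec:cluster}

In this section we prove Theorem~\ref{thm:upper}. Using Theorem~\ref{thm:sparsify}, we compute a $(k,d+1)$-sparsifier $\cK$. Both its size and the number of calls are $(k+1)^{O(d)}$. Lying outside $k$ given balls of radii at most $d$ is a $(k,d+1)$-test. Hence, as observed in~\cite{kumabe}, such balls cover $\cD$ whenever they cover $\cK$.

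\subsection{Growing a Ball}

A \emph{partial ball} is either the symbol $\bot$, which covers nothing, or a pair $(Z,\tau)$ with $Z\subseteq U$ and $\tau\in\{0,\dots,d\}$, which covers $\cB(Z,\tau)$. The pair \emph{fits in} $(C,r)$ if $|Z\sd C|\le r-\tau$, and $\bot$ fits in everything. The \emph{cost} of $(Z,\tau)$ is $\tau+|Z\sd\Near(Z)|$, and the cost of $\bot$ is $0$. We use two immediate facts.
\begin{itemize}
\item[(a)] If $(Z,\tau)$ has cost $r$, then $\cB(Z,\tau)\subseteq\cB(\Near(Z),r)$.
\item[(b)] A partial ball that fits in $(C,r)$ for some $C\in\cD$ has cost at most $r$.
\end{itemize}
Let $K\in\cK$. The only \emph{$K$-successor} of $\bot$ is $(K,0)$. If $\tau<d$ and $|Z\sd K|\le2d$, the $K$-successors of $(Z,\tau)$ are $(Z,\tau+1)$ and the pairs $(Z\sd\{e\},\tau+1)$ for $e\in Z\sd K$. Otherwise $(Z,\tau)$ has none. In all cases there are at most $2d+1$.

\begin{lemma}\label{lem:grow}
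Let $r\le d$. If a partial ball fits in $(C,r)$ and does not cover $K\in\cK\cap\cB(C,r)$, then one of its $K$-successors fits in $(C,r)$.
\end{lemma}
\begin{proof}
This is clear for $\bot$, so consider a pair $(Z,\tau)$. If some $e$ lies in both $Z\sd K$ and $Z\sd C$, put $Z':=Z\sd\{e\}$, which is closer to $C$ by one. Otherwise put $Z':=Z$, and note that $|Z\sd C|=|K\sd C|-|Z\sd K|$ with $|Z\sd K|>\tau$. In both cases $|Z'\sd C|\le r-\tau-1$, and in particular $\tau<d$. The triangle inequality gives $|Z\sd K|\le2d$. So $(Z',\tau+1)$ is the required successor.
\end{proof}

\subsection{$k$-Center}

We explore a search tree whose nodes are $k$-tuples of partial balls, with root $(\bot,\dots,\bot)$. A node that covers $\cK$ is a leaf, and we accept if all its costs are at most $d$. At any other node we pick an uncovered $K\in\cK$, and branch over all ways of replacing one entry by a $K$-successor. Oracle answers are stored, so no query is repeated.

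If we accept, a solution exists by (a). Conversely, let $C_1,\dots,C_k$ be the centers of a solution. By Lemma~\ref{lem:grow} we can descend from the root, keeping the $j$th entry fitting in $(C_j,d)$ for every $j$, until $\cK$ is covered. That node is accepted by (b).

The tree has depth at most $k(d+1)$ and at most $k(2d+1)$ children per node. This gives the running time, and also bounds the calls by $(k+d)^{O(kd)}$. On the other hand, every partial ball in the tree arises from $\bot$ in at most $d+1$ steps. Each step is described by a member of $\cK$ and one of $2d+1$ choices. The number of distinct queries is therefore $O(((2d+1)|\cK|)^{d+1})=(k+d)^{O(d^2)}$. The smaller of the two bounds is the one claimed.

\subsection{$k$-Sum-of-Radii}

We try each value $q\le\min(k,d)$ for the number of positive radii. Nodes are now $q$-tuples of partial balls whose values $\tau$ sum to at most $d$, again starting from $(\bot,\dots,\bot)$. A node that leaves at most $k-q$ members of $\cK$ uncovered is a leaf, and we accept if its costs sum to at most $d$. At any other node we pick $k-q+1$ uncovered members. We branch over all ways of choosing one of them, say $K$, and replacing one entry by a $K$-successor.

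An accepted leaf yields a solution by (a), after we add a ball of radius $0$ at each uncovered member. Conversely, take a solution whose balls of positive radius are $\cB(C_j,r_j)$ for $j\in[q]$. Its other balls contain at most $k-q$ sets in total. So at every non-leaf node, one of the picked members lies in some $\cB(C_j,r_j)$. By Lemma~\ref{lem:grow} we reach a leaf whose $j$th entry fits in $(C_j,r_j)$ for every $j$, and this leaf is accepted by (b).

The depth is at most $q+d\le2d$, and a node has at most $(k+1)d(2d+1)$ children. Thus there are $(k+d)^{O(d)}$ nodes. This completes the proof of Theorem~\ref{thm:upper}.

\section{Framework for Max-Distance Sparsification}\label{sec:sparsify}

\subsection{Overall Flow}\label{sec:flow}

In this section we prove Theorem~\ref{thm:sparsify}. A $(2,d)$-sparsifier is also a $(1,d)$-sparsifier, so we assume $k\ge2$. The first step of the algorithm is the following lemma, proved in Section~\ref{sec:cover}.

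\begin{lemma}\label{lem:cover}
Within the bounds of Theorem~\ref{thm:sparsify}, and with probability at least $5/6$, we can find one of the following.
\begin{itemize}
\item A family of $k+1$ members of $\cD$ with pairwise distances at least $2d$.
\item A family $\cC\subseteq2^U$ of size $2^{O(d)}k^{O(1)}$ such that $\cD\subseteq\bigcup_{C\in\cC}\cB(C,R)$, where $R=d+O(1+d/\log k)$.
\end{itemize}
\end{lemma}

In the first case, each constraint of a test excludes at most one of the $k+1$ sets, so these sets form a sparsifier~\cite[Lemma~4.1]{kumabe}. In the second case, we sample. The next lemma tells us which queries are useful.

\begin{lemma}\label{lem:pass}
Let $A\in\cD$ pass the $(k,d)$-test $(F_j,z_j)_{j\in[k]}$. Put $G_j:=A\sd F_j$, and call $G_j$ \emph{small} if $|G_j|\le2d$ and \emph{large} otherwise. Suppose $Z\sd A$ is disjoint from every small $G_j$ and contains at most a quarter of every large $G_j$. Then $\Near(Z)$ passes the test.
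\end{lemma}
\begin{proof}
Since $|Z\sd\Near(Z)|\le|Z\sd A|$, we have
\[
|\Near(Z)\sd F_j|\ge|Z\sd F_j|-|Z\sd A|=|G_j|-2|(Z\sd A)\cap G_j|.
\]
The right-hand side equals $|G_j|\ge z_j$ if $G_j$ is small, and is at least $|G_j|/2>d$ otherwise.
\end{proof}

To satisfy all tests at once, with a number of samples independent of $n$, we need a bound on the VC-dimension.

\begin{lemma}\label{lem:vc}
The range space on $2^U$ that has, for each $(k,d)$-test, the range of all sets passing it has VC-dimension $O(k^2d\log(kd))$.
\end{lemma}
\begin{proof}
Suppose $v$ sets are shattered. Some test is failed by all of them, so $t\ge v/k$ of them lie in one ball of radius less than $d$. Translate its center to $\emptyset$. The union $T$ of these $t$ sets has size at most $td$. If a ball $\cB(F,\rho)$ with $\rho<d$ contains one of them, then $|F|\le2d$. Which of them it contains depends only on $F\cap T$ and on $\rho-|F\setminus T|\in\{0,\dots,d-1\}$. Hence $2^t\le(d(td+1)^{2d}+1)^k$, which gives $t=O(kd\log(kd))$.
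\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsify}]
Suppose Lemma~\ref{lem:cover} has produced a cover $\cC$. A \emph{sample} is the set $\Near(C\sd P)$, where $C$ is uniform in $\cC$ and $P$ is a random set of rate $1/(8k)$.

Let $A\in\cD$ pass a given test, and fix $C_A\in\cC$ within distance $R$ of $A$. Put $\Delta:=A\sd C_A$. With probability at least $|\cC|^{-1}(8k)^{-R}$ we have $C=C_A$ and $\Delta\subseteq P$, and then $(C\sd P)\sd A=P\setminus\Delta$. Given this, $P\setminus\Delta$ misses all small $G_j$ with probability at least $(1-\frac1{8k})^{2kd}\ge(7/8)^{2d}\ge2^{-d}$. Given that too, Markov's inequality shows that $P\setminus\Delta$ contains more than a quarter of a fixed large $G_j$ with probability at most $1/(2k)$. By Lemma~\ref{lem:pass}, a sample passes the test with probability at least
\[
\pi:=|\cC|^{-1}(8k)^{-R}2^{-d-1}=2^{-O(d)}k^{-d-O(1)}.
\]

The $\varepsilon$-net theorem~\cite{hw,behw} states that in a range space of VC-dimension at most $v$, with probability at least $5/6$, a sequence of $O(\frac v\pi\log\frac2\pi)$ independent samples meets every range of probability at least $\pi$. We draw this many samples, with $v$ from Lemma~\ref{lem:vc}, and output them.
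\end{proof}

\subsection{Finding a Far Set}

Given a family $\cC$, the \emph{margin} of $Z$ for $A$ is $\dist(Z,\cC)-|Z\sd A|$. If $A\in\cD$ and the margin is at least $z$, then $\dist(\Near(Z),\cC)\ge z$ by the triangle inequality. The next lemma achieves a given margin with probability inverse polynomial in $|\cC|$.

\begin{lemma}\label{lem:far}
There is an absolute constant $c$ with the following property. Given a family $\cC\subseteq2^U$ of size $m\ge1$ and integers $z,g\ge1$, we can sample $Z\subseteq U$ in time $\poly(n,m,z,g)$ so that, for every $A\subseteq U$ with $\dist(A,\cC)\ge z+g$, the margin of $Z$ for $A$ is at least $z$ with probability at least $(2^zm)^{-c(1+z/g)}$.
\end{lemma}
\begin{proof}
Put $L:=\lceil50(z+\ln(2m))\rceil$ and $\theta:=g/(z+g)$. We choose $C\in\cC$ uniformly. We then choose $p$ uniformly from a list of at most $4L+m$ rates, described below, and output $Z:=C\sd P$ for a random set $P$ of rate $p$. At the price of a factor $m(4L+m)$, we may assume that $C$ is a member nearest to $A$ and that $p$ is the rate we want.

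Translate $C$ to $\emptyset$, so that $Z=P$, and let $r:=|A|\ge z+g$. For $C'\in\cC$ write $u:=|A\sd C'|\ge r$ and
\[
X_{C'}:=|Z\sd C'|-|Z\sd A|=\sum_{e\in A\sd C'}\xi_e,
\]
where $\xi_e=1$ if $Z$ and $A$ agree at $e$, and $\xi_e=-1$ otherwise. Let $E$ be the event that $X_{C'}\ge z$ for all $C'\in\cC$.

\emph{Case 1: $r\le4L$.} Take $p:=(2(2m)^{1/r})^{-2/\theta}$, which is one of $4L$ possible values. We have $A\subseteq Z$ with probability $p^r=(2^{r+1}m)^{-2/\theta}$. Condition on this. Then $X_{C'}<z$ requires more than $(u-z)/2\ge\theta u/2$ elements of $C'\setminus A$ to lie in $Z$. This has probability at most $2^up^{\theta u/2}=(2m)^{-u/r}\le1/(2m)$. Hence $\Pr[E]\ge\frac12(2^{4L+1}m)^{-2/\theta}$.

\emph{Case 2: $r>4L$.} Put $\gamma:=\sqrt{L/r}<1/2$. Let $s$ be the least size exceeding $r/2$ among the members of $\cC$, and put $\beta:=\sqrt{L/(2s)}\le\gamma$. If there is no such member, put $\beta:=0$. Take $p:=(1-\beta)/2$, which is one of at most $m$ values determined by $C$.

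Let $\mu$ be the distribution of $Z$ obtained by raising the rate to $(1+\gamma)/2$ on $A$. Under $\mu$ the $\xi_e$ are independent, with mean $\gamma$ on $A$ and $\beta$ elsewhere. If $|C'|\le r/2$, then $|A\setminus C'|\ge r/2$ and $u\le3r/2$, so $X_{C'}$ has mean at least $\gamma r/2\ge\sqrt{Lu/6}$. Otherwise $2u\ge r+(|C'|-r)\ge s$, so its mean is at least $\beta u\ge\sqrt{Lu}/2$. In both cases the mean is at least $0.4\sqrt{Lu}$, and Hoeffding's inequality gives
\[
\mu\bigl(X_{C'}<0.2\sqrt{Lu}\bigr)\le\exp(-L/50)\le1/(2m).
\]
Since $0.2\sqrt{Lu}\ge0.4L\ge z$, we obtain $\mu(E)\ge1/2$. By the Cauchy--Schwarz inequality,
\[
\frac14\le\mu(E)^2\le\Pr[E]\sum_{Y\subseteq U}\frac{\mu(Y)^2}{\Pr[Z=Y]}
=\Pr[E]\left(1+\frac{(\gamma+\beta)^2}{1-\beta^2}\right)^{r}\le\Pr[E]\exp(6L).
\]

As $\exp(L)=(2^zm)^{O(1)}$ and $1/\theta=1+z/g$, both cases give the claimed bound. Rounding the rates to polynomially many bits loses at most a factor $2$.
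\end{proof}

\subsection{Covering the Domain}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We maintain a list $\cS$ of members of $\cD$, initially containing only $\Near(\emptyset)$, and the family
\[
\cC:=\{S\sd T\colon S,S'\in\cS,\ |S\sd S'|<2d,\ T\subseteq S\sd S'\}\supseteq\cS.
\]
While $|\cS|\le2dk^2$, we have $|\cC|\le4^d(2dk^2)^2$, and so $2^d|\cC|\le(2^dk)^5$. Put $g:=\lceil5c(1+d/\log_2k)\rceil$ and $R:=d+g$. Suppose some member of $\cD$ is at distance at least $R$ from $\cC$. By Lemma~\ref{lem:far} with $z=d$, one call then returns a member at distance at least $d$ from $\cC$ with probability at least
\[
(2^dk)^{-5c(1+d/g)}\ge(2^dk)^{-5c}k^{-d}.
\]
In each round we make $O((2^dk)^{5c}k^d\log(kd))$ such calls. If an answer is at distance at least $d$ from $\cC$, we append one such answer to $\cS$. Otherwise we output $\cC$. We stop when $|\cS|=2dk^2+1$. With a suitable constant, the probability of outputting a family that is not a cover is at most $1/6$.

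It remains to find $k+1$ scattered sets when $|\cS|=2dk^2+1$. Scan $\cS$ in order, and call a set a \emph{leader} if it is at distance at least $2d$ from all earlier leaders. If there are more than $k$ leaders, we are done. Otherwise, label each $S\in\cS$ by a pair $(O,|S\sd O|)$, where $O$ is a leader that comes no later than $S$ and satisfies $|S\sd O|<2d$. There are at most $2dk$ labels, so some $k+1$ sets share a label.

Let $S$ and $S'$ be two of these, with $S$ the earlier, and translate their leader to $\emptyset$. Every subset of $S$, in particular $S\cap S'$, belonged to $\cC$ when $S'$ was appended. Therefore $|S'\setminus S|\ge d$. Since $|S|=|S'|$, we get $|S\sd S'|\ge2d$.
\end{proof}

\section{The Size of Max-Distance Sparsifiers}\label{sec:size}

In this section we prove Theorem~\ref{thm:size}.

\subsection{Upper Bound}

We use the set-pair inequality of Bollob\'as.

\begin{lemma}[\cite{bollobas}]\label{lem:bol}
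Let $(A_i,H_i)_{i\in[t]}$ be pairs of sets with $|A_i|\le a$ and $|H_i|\le b$, such that $A_i\cap H_j=\emptyset$ exactly when $i=j$. Then $t\le\binom{a+b}{a}$.
\end{lemma}

Let $\cK$ be a minimal $(k,d)$-sparsifier. By minimality, each $A\in\cK$ is the only member of $\cK$ to pass some test. Applying this to one member shows that the other members lie in at most $k$ balls of radius $d-1$. Translate the center of one such ball to $\emptyset$, and consider the members of $\cK$ of a fixed size $\ell\le d-1$.

Let $A$ be one of them, with test $(F_j,z_j)_{j\in[k]}$. Choose $H_j\subseteq F_j\setminus A$ of size $\min(d,|F_j\setminus A|)$, and let $H_A:=\bigcup_jH_j$. Suppose a set $A'$ of size $\ell$ misses $H_j$. If $|H_j|=d$, then $|A'\sd F_j|\ge d\ge z_j$. Otherwise $A'\cap F_j\subseteq A\cap F_j$, and so $|A'\sd F_j|\ge|A\sd F_j|\ge z_j$. Thus every other member of $\cK$ of size $\ell$ meets $H_A$. Lemma~\ref{lem:bol} applies to the pairs $(A,H_A)$, and summing over balls and sizes gives
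\[
|\cK|-1\le k\sum_{\ell=0}^{d-1}\binom{kd+\ell}{\ell}=k\binom{kd+d}{d-1}=\frac{kd}{kd+1}\binom{kd+d}{d}<\binom{kd+d}{d}.
\]

\subsection{Lower Bound}

We give two domains in which every member is the only one to pass some test. Such a domain is its own unique sparsifier.

The first consists of all $d$-subsets of $[k+d]$. For a member $A$, let the $F_j$ be the $k$ singletons outside $A$, and let $z_j=d$. Every other member is at distance $d-1$ from some $F_j$.

For the second, we may assume $t:=d-1\ge1$. Take disjoint blocks $W_1,\dots,W_t$ with $|W_i|=q_i+1$, where $q_i:=\lfloor ik/(2t)\rfloor$. The domain consists of all \emph{transversals}, that is, sets formed by one element of each block. Its size is at least $t!\,(k/2t)^t\ge(k/2\mathrm e)^t$.

Fix a transversal $A$, and list the elements outside $A$ in block order. Cut the list into consecutive pieces, so that a piece starting in block $i$ has $i$ elements; only the last piece may be incomplete. Since the $q_i$ are nondecreasing, such a piece ends in a block of index at most $2i-1$. Give weight $1/j$ to each listed element of block $j$. Every complete piece weighs more than $1/2$, and the total weight is at most $k/2$. Hence there are at most $k$ pieces.

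For a piece $H$ starting in block $i$, use the constraint
\[
F:=H\cup\bigl(A\cap(W_1\cup\dots\cup W_{i-1})\bigr),\qquad z:=|A\sd F|=|H|+t-i+1\le d.
\]
Then $A$ passes the resulting test. For another transversal $A'$, take the piece containing the first element of $A'\setminus A$. Its set $F$ satisfies $|A'\cap F|>|A\cap F|$, so $A'$ fails.

Finally, let $\cD$ be the larger of the two domains, and consider an algorithm making at most $N$ calls. Some $A\in\cD$ is returned by the oracles with probability at most $N/|\cD|$. Every answer other than $A$ remains valid for $\cD\setminus\{A\}$. On that domain, the algorithm therefore outputs $\cD$, which is an error, with probability at least $2/3-N/|\cD|$. Thus $N\ge|\cD|/3$.

\section{Lower Bounds for Clustering}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Throughout, $d$ is sufficiently large. To \emph{pad} a set is to add new elements that belong to no other set of the domain.

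\subsection{Hiding a Transversal}

Both bounds come from the following lemma.

\begin{lemma}\label{lem:hide}
Let $Q,W_1,\dots,W_s$ be disjoint sets with $s\ge2$ and $1\le|W_i|\le N$, and let $W:=\bigcup_iW_i$. Let $\cD_0$ be a no-instance that contains $Q\cup S$ for every $s$-subset $S$ of $W$ that is not a transversal of $W_1,\dots,W_s$. Let $\cH$ be a family of transversals such that $\cD_H:=\cD_0\cup\{Q\cup H\}$ is a yes-instance for each $H\in\cH$. Then every algorithm in the model of Theorem~\ref{thm:lower} needs at least $|\cH|/(3s^2N^2)$ calls.
\end{lemma}
\begin{proof}
Fix oracles for $\cD_0$. A query \emph{exposes} $H$ if its answer for $\cD_0$ is invalid for $\cD_H$. We claim that two transversals $H,H'$ exposed by the same query differ in at most two blocks. Suppose they differ in at least three. Whenever $x\in H\setminus H'$ and $x'\in H'\setminus H$ lie in different blocks, neither $S:=H\sd\{x,x'\}$ nor $S':=H'\sd\{x,x'\}$ is a transversal. So $Q\cup S$ and $Q\cup S'$ belong to $\cD_0$.

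For an optimization query $w$, both $Q\cup H$ and $Q\cup H'$ are heavier than every member of $\cD_0$. This contradicts $w(S)+w(S')=w(H)+w(H')$.

For an extension query $(C,r,X,Y)$, both $Q\cup H$ and $Q\cup H'$ are feasible, and no member of $\cD_0$ is. The two sets have equal size and equal distance to $C$. Hence $H\setminus H'$ and $H'\setminus H$ have equally many elements inside $C$, and equally many outside $C$. One of these two numbers is at least $2$. We can thus choose $x$ and $x'$ in different blocks, both inside or both outside $C$. Then $Q\cup S$ is at distance $r$ from $C$. It is feasible because $H\cap H'\subseteq S\subseteq H\cup H'$, a contradiction.

Consequently a query exposes at most $s^2N^2$ transversals. Let the oracles for $\cD_H$ give the answer for $\cD_0$ whenever it is valid. The runs on $\cD_0$ and $\cD_H$ then agree until $H$ is exposed. So the run on $\cD_0$ must expose each $H\in\cH$ with probability at least $1/3$, and summing over $H$ proves the lemma.
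\end{proof}

\subsection{$k$-Sum-of-Radii}

Let $s:=\lfloor d/4\rfloor$ and $q:=2+\lfloor\sqrt{(k-1)/s}\rfloor$. Each of the blocks $W_1,\dots,W_s$ consists of $q$ disjoint \emph{groups} of $s$ elements, so $N=qs$. We take $Q=\emptyset$, and call the $s$-subsets of $W$ \emph{small}.

For every two groups in a common block, we pad their union to size $d+2-s$ and call the result a \emph{large} set. This gives $s(q-1)+s\binom{q-1}{2}\le s(q-1)+k-1$ large sets. We add further large sets of the same size, consisting only of padding, until there are exactly $s(q-1)+k-1$. Let $\cD_0$ consist of the large sets and the small sets that are not transversals.

Two small sets are at distance at most $d$. Two large sets share at most $s$ elements, so their distance exceeds $d$. A small set $S$ and a large set $B$ are at distance $d+2-2|S\cap B|$. This exceeds $d/2$, and it is at most $d$ exactly when the sets intersect.

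\begin{lemma}
The domain $\cD_0$ is a no-instance, and $\cD_0\cup\{H\}$ is a yes-instance for every transversal $H$.
\end{lemma}
\begin{proof}
Each element of $W$ lies in exactly $q-1$ large sets. Two elements lie in a common large set exactly when they are in the same block. So a transversal meets exactly $s(q-1)$ large sets, and any other small set meets fewer. Hence $\cB(H,d)$ and $k-1$ balls of radius $0$ cover $\cD_0\cup\{H\}$.

In a solution for $\cD_0$, at most one radius exceeds $d/2$, and every other ball contains at most one large set. Some ball therefore contains at least $s(q-1)\ge2$ large sets. Its center must be a small set meeting all of them, and $\cD_0$ has no such set.
\end{proof}

For $s\ge5$ we have $N^2\ge s^2+s(k-1)\ge k+d$. Since $s\le N$, Lemma~\ref{lem:hide} gives the lower bound $N^{s-4}/3=(k+d)^{\Omega(d)}$.

\subsection{$k$-Center}

Let $m$ be the largest power of two with $m\le d/16$, and put
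\[
\kappa:=\min(k,m),\qquad a:=\lfloor m/\kappa\rfloor,\qquad s:=a\kappa,\qquad q:=k-1+a.
\]
Then $d/64<m/2<s\le m$. Also $q\ge k$ and $q^2\ge ka\ge s$, so $q=(k+d)^{\Omega(1)}$.

\paragraph{The ground set.}
Apart from padding, the ground set has the following disjoint parts.
\begin{itemize}
\item Elements $t_0,\dots,t_{k-1}$.
\item A vector space $T$ over $\mathbb F_2$ with $4m$ elements. Choose distinct nonzero linear forms $\phi_0,\dots,\phi_\kappa$ on $T$. Put $T_j:=\phi_j^{-1}(1)$ for $j\le\kappa$, and $T_j:=T_0$ for $j>\kappa$. Then $|T_j|=2m$, and $|T_j\setminus T_i|=m$ whenever $i\in[\kappa]$ and $j\ne i$.
\item Grids $V_1,\dots,V_a$, each with $\kappa$ rows and $q$ columns.
\item A block $W_{\alpha,i}$ for each of the $s$ \emph{gadgets} $(\alpha,i)\in[a]\times[\kappa]$. To define it, put $J_i:=[k-1]\setminus\{i\}$. Let $\cE_{\alpha,i}$ consist of all subsets of $V_\alpha$ of size $\kappa(q-|J_i|)$, which is at most $2s$. For each $E\in\cE_{\alpha,i}$ take a set $W_{\alpha,i,E}$ of $s$ new elements, and let $W_{\alpha,i}$ be the union of these sets.
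\end{itemize}

\paragraph{The domain.}
A \emph{small set of type $j\in[k-1]$} consists of $\{t_j\}\cup T_j$ and exactly $\kappa$ elements of each grid. A \emph{small set of type $0$} has the form $Q\cup S$, where $Q:=\{t_0\}\cup T_0$ and $S$ is an $s$-subset of the union of the blocks. All small sets have size $\sigma:=1+2m+s$. There are two kinds of \emph{large} sets.
\begin{itemize}
\item For each $j\in\{0,\dots,k-1\}$ there are two \emph{anchors}, each obtained by padding $\{t_j\}$ to size $d+2-\sigma$.
\item For each gadget $(\alpha,i)$ and each $E\in\cE_{\alpha,i}$ there is a \emph{client} $(\alpha,i,E)$, obtained by padding $(T\setminus T_i)\cup E\cup W_{\alpha,i,E}$ to size $d+1-s$.
\end{itemize}
Let $\cD_0$ consist of all large and all small sets, except the sets $Q\cup S$ in which $S$ is a transversal of the blocks. We say that a set \emph{covers} another if their distance is at most $d$.

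\begin{lemma}\label{lem:geometry}
Any two small sets cover each other, and no large set covers another. A small set of type $j$ covers exactly the two anchors that contain $t_j$. It covers the client $(\alpha,i,E)$ if and only if $j\ne i$ and it meets $E\cup W_{\alpha,i,E}$.
\end{lemma}
\begin{proof}
We have $2\sigma\le d$, and each large set has at least $d-6m>d/2$ padding elements. This proves the first sentence. Let $X$ be small of type $j$. Its distance to an anchor is $d$ if the anchor contains $t_j$, and $d+2$ otherwise. Its distance to the client is
\[
d+2+2m-2|T_j\setminus T_i|-2|X\cap(E\cup W_{\alpha,i,E})|.
\]
For $j\ne i$ this equals $d+2-2|X\cap(E\cup W_{\alpha,i,E})|$. For $j=i$ it is at least $d+2+2m-2\kappa>d$.
\end{proof}

\begin{lemma}
The domain $\cD_0$ is a no-instance.
\end{lemma}
\begin{proof}
To cover all $2k$ anchors, a solution must consist of one small set of each type. Fix a gadget $(\alpha,i)$. The centers with types in $J_i$ contain at most $\kappa|J_i|$ elements of $V_\alpha$, so some $E\in\cE_{\alpha,i}$ misses them all. By Lemma~\ref{lem:geometry}, only the center $Q\cup S$ of type $0$ can cover the client $(\alpha,i,E)$. Hence $S$ meets $W_{\alpha,i}$. This holds for all $s$ gadgets, so $S$ is a transversal, a contradiction.
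\end{proof}

\begin{lemma}\label{lem:many}
There are at least $q^{s\kappa/4}$ transversals $H$ for which $\cD_0\cup\{Q\cup H\}$ is a yes-instance.
\end{lemma}
\begin{proof}
In each grid $V_\alpha$, choose disjoint sets $F_{\alpha,1},\dots,F_{\alpha,k-1}$, each having one element in every row. Put
\[
E_{\alpha,i}:=V_\alpha\setminus\bigcup_{j\in J_i}F_{\alpha,j}\in\cE_{\alpha,i},
\]
and let $H$ consist of one element of $W_{\alpha,i,E_{\alpha,i}}$ for each gadget. As centers take $Q\cup H$ and the sets $\{t_j\}\cup T_j\cup\bigcup_\alpha F_{\alpha,j}$ for $j\in[k-1]$. They cover all small sets and all anchors. The client $(\alpha,i,E_{\alpha,i})$ is covered by $Q\cup H$. Any other $E\in\cE_{\alpha,i}$ meets $F_{\alpha,j}$ for some $j\in J_i$, so its client is covered by the center of type $j$.

We now count the transversals obtained. The set $H$ determines all the $E_{\alpha,i}$, and hence also $F_{\alpha,i}=E_{\alpha,i}\setminus E_{\alpha,\kappa}$ for all $\alpha$ and all $i<\kappa$. The grids have $s$ rows in total. In each row, the number of choices for these $\kappa-1$ sets is
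\[
\prod_{h=0}^{\kappa-2}(q-h)\ge(q!)^{(\kappa-1)/q}\ge q^{(\kappa-1)/2},
\]
and every choice extends to $k-1$ disjoint sets because $q\ge k$. Once the sets $F_{\alpha,j}$ are fixed, there are $s^s$ choices of $H$. So we obtain at least $s^sq^{s(\kappa-1)/2}$ transversals. If $\kappa\ge2$, then $\kappa-1\ge\kappa/2$. If $\kappa=1$, then $k=1$ and $s=q$. The bound follows in both cases.
\end{proof}

It remains to bound the size of a block. A member of $\cE_{\alpha,i}$ has at most $2s$ elements, and its complement in $V_\alpha$ has at most $k\kappa$. We have $\min(2s,k\kappa)\le2\kappa\sqrt s$: if $k\le m$, the minimum is at most the geometric mean $\kappa\sqrt{2s}$, and otherwise $s=\kappa$. Since $s\le q^2$ and $|V_\alpha|\le q^2$, every block has size at most $N:=q^{2+4\kappa\sqrt s}$. Lemmas~\ref{lem:hide} and~\ref{lem:many} give the lower bound
\[
\frac{q^{s\kappa/4}}{3s^2N^2}=q^{\kappa(s/4-O(\sqrt s))}=(k+d)^{\Omega(d\min(k,d))}.
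\]
This completes the proof of Theorem~\ref{thm:lower}.

The two constructions have $n=(k+d)^{O(1)}$ and $n=q^{O(\kappa\sqrt s)}$, respectively. Hence, for large enough $d$, the bounds survive division by any fixed polynomial in $n$. The numbers of calls for clustering in Theorem~\ref{thm:det} are therefore optimal in the same sense.

\section{Derandomization}\label{sec:det}

In this section we prove Theorem~\ref{thm:det}, again assuming $k\ge2$. Randomness is used only in Section~\ref{sec:flow} and in Lemma~\ref{lem:far}. We reduce each of the two steps to a ground set of bounded size, and then apply \emph{greedy covering}: if each of $t$ events has probability at least $\pi$, then repeatedly choosing the outcome that lies in the most remaining events meets them all with at most $1+\pi^{-1}\ln t$ outcomes. Recall that $R=d+g=O(d)$.

\subsection{The Sampling Step}

Fix $C\in\cC$, a set $A\in\cD\cap\cB(C,R)$, and a test that $A$ passes. Let $\Delta:=A\sd C$, and use the notation of Lemma~\ref{lem:pass}. Let $H$ be the union of the small $G_j$ with $\Delta$ removed. For $e\notin\Delta$, let $\omega(e)$ be the sum of $1/|G_j|$ over the large $G_j$ containing $e$, and let $\omega=0$ on $\Delta$. Then $|H|\le2kd$ and $\omega(U)\le k$. By Lemma~\ref{lem:pass}, it suffices to query $C\sd P$ for some $P$ with
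\begin{equation}\label{eq:P}
\Delta\subseteq P,\qquad P\cap H=\emptyset,\qquad\omega(P)\le1/4.
\end{equation}

Let $M:=11kdR$. There is an explicit family of $\poly(n,M)$ maps $h\colon U\to[M]$ in which any two elements collide with probability at most $1/M$~\cite{cw}. For a random $h$, the sets $h(\Delta)$ and $h(H)$ meet with probability at most $2kdR/M$. By Markov's inequality, $\omega(h^{-1}(h(\Delta)))>1/8$ has probability at most $8kR/M$. So some $h$ avoids both events.

For this $h$ and $b\notin h(\Delta)$, let $\omega'(b)$ be $\omega(h^{-1}(b))$ rounded up to a multiple of $1/M$. Let $\omega'=0$ on $h(\Delta)$. Then $\omega'([M])\le k+1\le2k$. As in Section~\ref{sec:flow}, a random $P'\subseteq[M]$ of rate $1/(32k)$ contains $h(\Delta)$, misses $h(H)$, and has $\omega'(P')\le1/8$ with probability at least $(32k)^{-R}2^{-d-1}$. In that case $P:=h^{-1}(P')$ satisfies~\eqref{eq:P}.

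At most $3^M(2kM+1)^M$ triples obey the above constraints on $(h(\Delta),h(H),\omega')$. Greedy covering gives one list of $2^{O(d)}k^{d+O(1)}$ sets $P'$ that serves them all. We query $C\sd h^{-1}(P')$ for all $C$, $h$ and $P'$.

\subsection{The Far Set Step}

The following lemma replaces Lemma~\ref{lem:far} in Section~\ref{sec:cover}.

\begin{lemma}
Given a family $\cC$ of size $m\ge1$, we can list $(2^dm)^{c(1+d/g)}2^{O(R)}\poly(n)$ sets, in FPT time parameterized by $m+R$, so that for every $A$ with $\dist(A,\cC)\ge R$ some listed set has margin at least $d$ for $A$.
\end{lemma}
\begin{proof}
Partition $U$ into at most $2^m$ classes according to membership in the sets of $\cC$. Move every class of size at most $2R^2+2$ into a set $T$. Also move into $T$ one element of each remaining class of odd size. For each remaining class, of even size $N\ge2R^2+2$, decompose the complete graph on it into perfect matchings numbered $0,\dots,N-2$. A common number $\lambda\in[0,1)$ selects matching $\lfloor\lambda(N-1)\rfloor$ in every class. This defines $O(n)$ different pairings.

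Fix $A$ with $\dist(A,\cC)\ge R$. It divides each remaining class into two parts. Call the smaller part the \emph{minority}, breaking ties arbitrarily, and let $x$ be the total number of minority elements. A pair is \emph{split} if it contains exactly one element of $A$. For uniform $\lambda$, the expected number of split pairs is at least $x/2$. The expected number of pairs of two minority elements is at most $x^2/(4R^2+2)$. According to whether $x\ge2R$ or $x<2R$, some pairing therefore satisfies one of the following.
\begin{itemize}
\item[(i)] At least $R$ pairs are split.
\item[(ii)] Every minority element lies in a split pair.
\end{itemize}
We try all pairings; consider one of this kind. Move its first $R$ pairs in each class into $T$, so that $|T|=O(2^mR^2)$. Let $\sigma$ be the minimum of $R$ and the number of split pairs outside $T$. We claim that
\begin{equation}\label{eq:T}
|(A\sd C)\cap T|+\sigma\ge R\qquad\text{for all }C\in\cC.
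\end{equation}
In case (i), this holds because each split pair contains an element of $A\sd C$. In case (ii), suppose first that $C$ disagrees with $A$ on the majority of some class. Then each of the $R$ pairs moved from that class contains an element of $A\sd C$. Otherwise, $(A\sd C)\setminus T$ consists of one element from each split pair outside $T$, and~\eqref{eq:T} follows from $|A\sd C|\ge R$.

Our sets $Z$ contain exactly one element of each pair outside $T$. A pair that is not split contributes $0$ to $|Z\sd C|-|Z\sd A|$. A split pair contributes $1$ or $-1$, independently of $C$. Order the pairs, and guess $\sigma$ and a prefix containing exactly $\sigma$ split pairs. By~\cite{nss}, we can construct $2^{O(R)}\poly(n)$ binary vectors, within the same time bound, that realize every pattern on every set of at most $R$ coordinates. We use them to choose the elements on the prefix. On the other pairs we try one fixed choice and its opposite. For some combination, the pairs contribute at least $\sigma$ in total.

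To choose $Z\cap T$, add $\sigma$ dummy elements to $T$ and to $A\cap T$. By~\eqref{eq:T}, the enlarged set is at distance at least $R$ from every $C\cap T$. Apply Lemma~\ref{lem:far} on this bounded ground set, and then greedy covering over all its subsets that are so far from every $C\cap T$. We obtain $O(n+R)(2^dm)^{c(1+d/g)}$ sets, one of which has margin at least $d$ for the enlarged set. The dummies contribute at most $\sigma$, so $T$ contributes at least $d-\sigma$. Together with the pairs, this gives margin at least $d$ for $A$.
\end{proof}

\subsection{Completing the Proof}

The two steps give a sparsifier $\cK$ deterministically, with $2^{O(d)}k^{d+O(1)}\poly(n)$ calls. Its size may also contain the factor $\poly(n)$, which we remove without further calls.

Insert the members of $\cK$ one at a time into an initially empty family. After each insertion, replace the current family by a minimal $(k,d)$-sparsifier of itself. The result is a sparsifier of $\cD$, and by Theorem~\ref{thm:size} the current family always has size $t\le\binom{(k+1)d}{d}+1$. A ball of radius less than $d$ that contains a current member is centered within distance $d$ of it. Which members it contains depends only on that member, the radius, and how many elements are flipped in each of the at most $2^t$ membership classes. So all outcomes of tests on the current family can be listed in FPT time, and a minimal sparsifier is found by exhaustive search.

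The algorithms of Section~\ref{sec:cluster} are deterministic once the sparsifier is given. This proves Theorem~\ref{thm:det}.

\section{Application}\label{sec:app}

Theorems~\ref{thm:upper} and~\ref{thm:det} apply to every domain in~\cite[Section~5.2]{kumabe}, using only the optimization oracles constructed there.

More generally, let $\mathcal F\subseteq2^U$ be a family over which integer linear functions can be optimized in polynomial time. Let $\cD$ consist of its members of minimum cost for some $f\in\mathbb Z^U$ given in binary. Maximizing $w-(2n+1)f$ over $\mathcal F$ implements the $(-1,1)$-optimization oracle on $\cD$. Examples include minimum-cost perfect matchings, minimum-cost common bases of two matroids given by independence oracles, and optimal $0/1$ solutions of totally unimodular systems~\cite{schrijver}. On all such domains, both clustering problems have deterministic FPT algorithms parameterized by $k+d$. With randomization, sum-of-radii clustering on them takes polynomial time for every fixed $d$, even when $k$ is part of the input (in unary).

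\end{document}
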